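\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\JW}{\mathrm{JW}}

\title[Partial traces and maximal ideals]{Partial traces and maximal ideals in the finitary symmetric group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier recently used tilting modules for general linear groups to show that the group algebra of the finitary symmetric group has exactly two maximal ideals in characteristic~2. We give a short proof that uses no representation theory. A coset decomposition shows that every maximal ideal is closed under one of two partial traces, and evaluation on a long cycle shows that each partial trace accounts for at most one maximal ideal. The method also proves Coulembier's conjecture on the corresponding Hecke algebras.
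\end{abstract}

\maketitle

\section*{Introduction}

Let $\bk$ be a field and $S_\infty=\bigcup_nS_n$ the group of finitary permutations of the positive integers. The number of maximal two-sided ideals in $\bk S_\infty$ is two in characteristic zero, by Formanek and Lawrence \cite{FL}, and $p-1$ in characteristic $p>2$, by Baranov and Kleshchev \cite{BK}. The last case was settled by Coulembier in \cite[Theorem~A and Theorem~4.2.1]{Max}. Our purpose is to give an elementary proof of his result.

\medskip

{\bf Theorem A.} If $\mathrm{char}(\bk)=2$, then $\bk S_\infty$ has exactly two maximal ideals: the augmentation ideal and the ideal generated by $1+(1,2,3)+(1,3,2)$.

\medskip

The proof in \cite{Max} passes from ideals to inductive systems of simple modules, where \cite{BK} provides an infinite list of candidates. All but two are then excluded through a study of tensor ideals of tilting modules. Even the shortened route indicated in the introduction of \cite{Max} uses modular branching rules, Donkin's tensor product theorem and the semisimplification of the category of tilting modules for $\mathrm{GL}_m$. The proof below takes place inside the group algebra and needs no result from the literature.

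\subsection*{Outline of the proof}
Let $\mathrm{char}(\bk)=p>0$. For $\delta\in\bk$, the partial trace $\partial^\delta:\bk S_{n+1}\to\bk S_n$ erases the letter $n+1$ from the cycle notation of a permutation, and multiplies by $\delta$ if that letter was fixed. A maximal ideal $M$ contains the sum of all elements of $S_{m+1}$ for some least $m$. Decomposing this sum into cosets shows that $M$ is closed under $\partial^{-m}$. Two distinct maximal ideals cannot be closed under the same $\partial^\delta$, since their sum contains an $n$-cycle, and repeated partial traces take an $n$-cycle to $1$. So there are at most $p$ maximal ideals. For $p=2$ it only remains to exhibit two.

Nothing in this argument uses the coproduct on $\bk S_\infty$, and it carries over to Hecke algebras. Together with standard facts on Jones--Wenzl projectors, this proves \cite[Conjecture~4.3.4]{Max}.

\medskip

{\bf Theorem B.} Over any field of positive characteristic, the Hecke algebra $H_\infty$ at $q=-1$ has exactly two maximal ideals.

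\subsection*{Relation to earlier work}
The closest precedent is in \cite{Max} itself. The scalar $\delta$ plays the role of the categorical dimension of an ideal from \cite[\S 6]{Tprime}. The existence of such a dimension, for a class of ideals that includes the maximal ones, is proved with tilting modules in \cite[Theorem~5.6.1]{Max}. It is then observed in \cite[Remark~5.6.2]{Max} that this leaves one candidate for each non-zero dimension, together with the submaximal tensor ideals of the oriented Brauer category in dimension zero. No independent bound on the number of the latter is given there. What we add is a direct proof that maximal ideals are closed under a partial trace (Theorem~\ref{thm:stable}), and the observation that dimension zero needs no separate treatment (Lemma~\ref{lem:unique}).

The tools have older sources. Ideals closed under partial traces occur in the theory of trace identities, in the work of Razmyslov \cite{Ra} and in Kemer's $\gamma$-classical varieties \cite{Ke}. Samoilov \cite{Sa} described the finitely many minimal $\gamma$-classical varieties in characteristic $p$, and we claim no novelty for Lemma~\ref{lem:unique} taken on its own. Our congruence \eqref{eq:key} is in the spirit of the Razmyslov--Zubrilin principle that alternating polynomials absorb traces, see \cite{Zu}. For $\delta=0$, our functionals are modified traces in the sense of \cite{GKP}. Lemma~\ref{lem:cancel} is a special case of \cite[Proposition~2.1.4(2)]{Tprime}, and the maximality of the second ideal in Theorem~A is known from \cite[\S 6.2]{Poly}. We include proofs of both.

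Section~\ref{sec:prel} fixes notation and Section~\ref{sec:stable} proves the bound $p$. Theorem~A is completed in \S\ref{sec:two}. The remainder consists of applications: in \S\ref{sec:ind} we recover the classification of minimal inductive systems, which is the other half of \cite[Theorem~4.2.1]{Max}, and in Section~\ref{sec:Hecke} we prove Theorem~B. The results of \cite{Max} on higher Verlinde categories are neither used nor reproved.

\section{Preliminaries}\label{sec:prel}

Throughout, $\bk$ is a field of characteristic $p>0$. Ideals are two-sided and permutations are composed as functions.

\subsection{Symmetrisers}

\subsubsection{}
For a finite set $B\subset\mZ_{>0}$, let $S_B<S_\infty$ be the group of permutations fixing every letter outside $B$, and let
\[s_B\;=\;\sum_{g\in S_B}g\]
be its {\bf symmetriser}. For $B=\{1,\ldots,n\}$ we write $S_n$ and $s_n$. Since $gs_Bg^{-1}=s_{g(B)}$, whether $s_B$ lies in a given ideal depends only on $|B|$.

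The augmentation $\varepsilon:\bk S_\infty\to\bk$ sends every permutation to $1$. Its kernel is a maximal ideal, and
\begin{equation}\label{eq:absorb}
xs_B\;=\;\varepsilon(x)s_B\qquad\mbox{for}\quad x\in\bk S_B.
\end{equation}

\subsection{Partial traces}

\subsubsection{}
Fix $\delta\in\bk$. For $n\ge1$, the {\bf partial trace} $\partial_n^\delta:\bk S_{n+1}\to\bk S_n$ is the linear map defined on $g\in S_{n+1}$ as follows. If $g$ fixes $n+1$, then $\partial^\delta_n(g)=\delta g$. Otherwise $\partial^\delta_n(g)$ is obtained by erasing $n+1$ from its cycle: it sends $g^{-1}(n+1)$ to $g(n+1)$ and agrees with $g$ on the other letters in $\{1,\ldots,n\}$.

With $\tau_n=(n,n+1)$, we have $S_{n+1}=S_n\sqcup S_n\tau_nS_n$, and the definition reads
\begin{equation}\label{eq:partial}
\partial_n^\delta(a)=\delta a\qquad\mbox{and}\qquad\partial_n^\delta(a\tau_nb)=ab,\qquad\mbox{for}\quad a,b\in S_n.
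\end{equation}
In particular, $\partial_n^\delta$ is a morphism of $\bk S_n$-bimodules.

\subsubsection{}
Consider the composite
\[t_n^\delta\;=\;\partial^\delta_1\circ\cdots\circ\partial^\delta_{n-1}:\;\bk S_n\to\bk S_1=\bk.\]
When we apply it to a permutation, each cycle not containing $1$ contributes one factor $\delta$, at the moment its smallest letter is erased. So if $g\in S_n$ has $c$ cycles on $\{1,\ldots,n\}$, counting fixed points, then
\begin{equation}\label{eq:cycles}
t_n^\delta(g)\;=\;\delta^{c-1},\qquad\mbox{with}\quad 0^0=1.
\end{equation}
Thus $t_n^\delta(xy)=t_n^\delta(yx)$, and $t_n^\delta$ takes the value $1$ on $n$-cycles for every $\delta$.

\section{Stable ideals}\label{sec:stable}

\subsection{Uniqueness}

\begin{definition}
An ideal $I<\bk S_\infty$ is {\bf $\delta$-stable} if $\partial^\delta_n(I\cap\bk S_{n+1})\subset I$ for all $n\ge1$.
\end{definition}

\begin{lemma}\label{lem:unique}
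For each $\delta\in\bk$, at most one maximal ideal in $\bk S_\infty$ is $\delta$-stable.
\end{lemma}
\begin{proof}
A proper $\delta$-stable ideal $I$ satisfies $t_n^\delta(I\cap\bk S_n)\subset I\cap\bk=0$. Suppose that $M$ and $M'$ are distinct $\delta$-stable maximal ideals. Then $1=x+x'$ with $x\in M$ and $x'\in M'$. Choose $n$ with $x,x'\in\bk S_n$ and an $n$-cycle $g\in S_n$. We obtain the contradiction
\[1\;=\;t_n^\delta(g)\;=\;t_n^\delta(gx)+t_n^\delta(gx')\;=\;0.\qedhere\]
\end{proof}

\subsection{Maximal ideals are stable}

\begin{lemma}\label{lem:cancel}
Let $M<\bk S_\infty$ be a maximal ideal with $s_m\notin M$, and set $B=\{n+1,\ldots,n+m\}$. If $y\in\bk S_n$ satisfies $ys_B\in M$, then $y\in M$.
\end{lemma}
\begin{proof}
Write $B_i=\{i+1,\ldots,i+m\}$ and set
\[M'\;=\;\{z\in\bk S_\infty\mid zs_{B_i}\in M\mbox{ for all sufficiently large }i\}.\]
Any given element of $\bk S_\infty$ commutes with $s_{B_i}$ for large $i$, so $M'$ is an ideal. It contains $M$ but not $1$, so $M'=M$. For $i\ge n$, there is a permutation that fixes $1,\ldots,n$ and takes $B$ to $B_i$. It conjugates $ys_B$ to $ys_{B_i}$. Hence $y\in M'$.
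\end{proof}

\begin{theorem}\label{thm:stable}
Let $M<\bk S_\infty$ be a maximal ideal. There is $m\ge1$ with $s_m\notin M$ and $s_{m+1}\in M$, and for this $m$ the ideal $M$ is $(-m)$-stable.
\end{theorem}
\begin{proof}
If $M=\ker\varepsilon$, then $s_p\in M$. Otherwise $M$ contains an element with non-zero augmentation, and hence a symmetriser, by \eqref{eq:absorb}. Since $s_1=1\notin M$, the number $m$ exists.

Fix $n\ge1$ and set
\[B=\{n+1,\ldots,n+m\},\qquad u\;=\;\sum_{j\in B}(n+1,j)\;\in\;\bk S_B,\]
where $(n+1,n+1)$ stands for $1$. Both $u$ and $s_B$ commute with $\bk S_n$. The permutation $(n+1,j)\tau_n$ sends $n$ to $j$, so these $m$ permutations and the identity represent the left cosets of $S_B$ in $S_{B\cup\{n\}}$. We therefore have
\begin{equation}\label{eq:cosets}
us_B\;=\;ms_B\qquad\mbox{and}\qquad s_B+u\tau_ns_B\;=\;s_{B\cup\{n\}}\;\in\;M.
\end{equation}
For $a,b\in S_n$ it follows that
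\[u\,a\,s_B\;=\;m\,a\,s_B\qquad\mbox{and}\qquad u\,(a\tau_nb)\,s_B\;=\;a\,(u\tau_ns_B)\,b\;\equiv\;-ab\,s_B\pmod M.\]
By \eqref{eq:partial} and linearity, this means that
\begin{equation}\label{eq:key}
u\,x\,s_B\;\equiv\;-\partial_n^{-m}(x)\,s_B\pmod M\qquad\mbox{for all}\quad x\in\bk S_{n+1}.
\end{equation}
If $x\in M$, then the left-hand side lies in $M$, and Lemma~\ref{lem:cancel} gives $\partial_n^{-m}(x)\in M$.
\end{proof}

\begin{corollary}\label{cor:bound}
The algebra $\bk S_\infty$ has at most $p$ maximal ideals.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:stable}, each maximal ideal is $\delta$-stable for some $\delta\in\mF_p$. Now apply Lemma~\ref{lem:unique}.
\end{proof}

\section{Classification in characteristic two}\label{sec:max}

In this section $p=2$. We write $I[1]=\ker\varepsilon$, and $I[2]$ for the ideal generated by
\[f\;=\;1+(1,2,3)+(1,3,2),\]
which is the primitive idempotent in $\bk S_3$ belonging to the trivial module.

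\subsection{Maximal ideals}\label{sec:two}

\begin{lemma}\label{lem:proper}
The ideal $I[2]$ is proper and is not contained in $I[1]$.
\end{lemma}
\begin{proof}
The second claim holds because $\varepsilon(f)=1$. Each coset of the alternating group in $S_3$ contains an even number of $3$-cycles, so $t_3^0(f\,\bk S_3)=0$ by \eqref{eq:cycles}. For $n\ge3$ and $a,b\in\bk S_n$, the bimodule property of the partial traces then gives
\[t_n^0(afb)\;=\;t_n^0(fba)\;=\;t_3^0\bigl(f\cdot\partial_3^0\cdots\partial^0_{n-1}(ba)\bigr)\;=\;0.\]
Since $t^0_n\ne0$, the ideal generated by $f$ in $\bk S_n$ is proper for every $n\ge 3$. Hence $1\notin I[2]$.
\end{proof}

Corollary~\ref{cor:bound} and Lemma~\ref{lem:proper} already show that there are exactly two maximal ideals: $I[1]$, and one that contains $I[2]$. To see that the latter equals $I[2]$, we use the usual proof that a non-degenerate Clifford algebra is simple. Let $R_n$ be the image of $\bk S_n$ in $R=\bk S_\infty/I[2]$.

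\begin{lemma}\label{lem:simple}
The algebras $R_{2r+1}$, for $r\ge0$, are simple. Consequently, $R$ is simple.
\end{lemma}
\begin{proof}
The algebra $R_{2r+1}$ is non-zero by Lemma~\ref{lem:proper}. It is generated by the images $\gamma_i$ of the transpositions $(1,i)$, for $i\in N=\{2,\ldots,2r+1\}$. For $i\ne j$, the element $1+(1,i)(1,j)+(1,j)(1,i)$ is conjugate to $f$, so
\[\gamma_i^2=1\qquad\mbox{and}\qquad\gamma_i\gamma_j+\gamma_j\gamma_i=1.\]
Hence $R_{2r+1}$ is spanned by the products $\gamma_A=\prod_{i\in A}\gamma_i$, taken in increasing order, for $A\subset N$.

For $i\in N$, let $d_i$ be the derivation given by the commutator with $\sum_{l\in N\setminus\{i\}}\gamma_l$. It preserves every ideal of $R_{2r+1}$. For $j\in N$ we have $d_i(\gamma_j)=|N\setminus\{i,j\}|$, which in $\bk$ is $1$ if $j=i$ and $0$ otherwise. So $d_i(\gamma_A)$ is $\gamma_{A\setminus\{i\}}$ if $i\in A$, and $0$ otherwise.

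Let $x=\sum_Ac_A\gamma_A$ be a non-zero element of an ideal, and choose $A$ maximal with $c_A\ne0$. Applying all $d_i$ with $i\in A$ to $x$ produces the non-zero scalar $c_A$. Hence $R_{2r+1}$ is simple. A non-zero ideal of $R$ has non-zero intersection with some $R_{2r+1}$, so it contains $1$.
\end{proof}

\begin{theorem}\label{thm:main}
The ideals $I[1]$ and $I[2]$ are distinct and maximal, and $\bk S_\infty$ has no other maximal ideals.
\end{theorem}
\begin{proof}
Combine Lemmata~\ref{lem:proper} and~\ref{lem:simple} with Corollary~\ref{cor:bound}.
\end{proof}

This completes the proof of Theorem~A.

\begin{remark}
It is pointed out in the introduction of \cite{Max} that $R$ has no non-zero trace. This is consistent with the above, since $t^0_{n+1}$ restricts to zero on $\bk S_n$, so the $t^0_n$ do not define a functional on $\bk S_\infty$. Lemma~\ref{lem:unique} only needs one $n$ at a time.
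\end{remark}

\subsection{Minimal inductive systems}\label{sec:ind}

\subsubsection{}
An {\bf inductive system} $\Phi$, in the sense of \cite{Za}, is a sequence of non-empty sets $\Phi^n$ of isomorphism classes of simple $\bk S_n$-modules, such that $\Phi^n$ is the set of composition factors of the restrictions of the members of $\Phi^{n+1}$. The trivial modules form an inductive system $\Phi[1]$.

By Lemma~\ref{lem:simple}, the algebra $R_{2r+1}$ has a unique simple module $D_r$, which is faithful, and the restriction of $D_{r+1}$ to $S_{2r+1}$ is a direct sum of copies of $D_r$. So the composition factors of the restrictions of the $D_r$ form an inductive system $\Phi[2]$, with $\Phi[2]^{2r+1}=\{D_r\}$.

\begin{corollary}\label{cor:ind}
The minimal inductive systems are $\Phi[1]$ and $\Phi[2]$.
\end{corollary}
\begin{proof}
We use Zalesskii's passage from systems to ideals \cite{Za}. Given an inductive system $\Phi$, let $I$ be the ideal generated by all idempotents $\eta\in\bk S_n$, for all $n$, that annihilate every member of $\Phi^n$. An idempotent that annihilates all composition factors of a module annihilates the module, so such an $\eta$ annihilates the members of $\Phi^l$ for all $l\ge n$. Each element of $I$ therefore annihilates the members of $\Phi^l$ for large $l$. Thus $I$ is proper, and $I\subset I[i]$ for some $i\in\{1,2\}$ by Theorem~\ref{thm:main}.

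Let $D\in\Phi[i]^n$, and let $\eta\in\bk S_n$ be a primitive idempotent with $\eta D\ne0$. Since $I[i]\cap\bk S_n$ annihilates $D$, we have $\eta\notin I$. As $\eta$ annihilates all other simple modules, this forces $D\in\Phi^n$. Hence $\Phi[i]\subset\Phi$. Neither of $\Phi[1]$ and $\Phi[2]$ contains the other, because $fD_1=0$.
\end{proof}

\subsubsection{}
In \cite{Max}, the system $\Phi[2]$ is defined as the one generated by the modules $D^{(r+1,r)}$. That the definitions agree is essentially the identification of the basic spin module in \cite{Be}, and we give a short verification.

We use the following from \cite[\S 4 and \S 11]{Ja}. Every simple $\bk S_n$-module is of the form $D^\lambda=S^\lambda/(S^\lambda\cap S^{\lambda\perp})$. Here the Specht module $S^\lambda$ is generated by a polytabloid $e_T$ inside the permutation module $M^\lambda$, and the signed column sum $\kappa_T$ of the tableau $T$ acts on $M^\lambda$ by $v\mapsto\langle v,e_T\rangle e_T$. Since $D^\lambda\neq0$ means that $e_T\notin S^{\lambda\perp}$, we have $\kappa_TD^\lambda\ne0$.

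\begin{lemma}
We have $D_r\cong D^{(r+1,r)}$.
\end{lemma}
\begin{proof}
Write $D_r\cong D^\lambda$. If $\lambda$ had three or more rows, then $\kappa_T$ would be a multiple of a conjugate of $s_3=s_2f\in I[2]$, and would annihilate $D_r$. So $\lambda$ has at most two rows, and $M^\lambda$ is the permutation module on the subsets of size $\lambda_2\le r$.

We have $s_2\notin I[2]$, since $s_2$ generates $I[1]$. By repeated use of Lemma~\ref{lem:cancel}, the product
\[y\;=\;s_{\{1,2\}}\,s_{\{3,4\}}\cdots s_{\{2r-1,2r\}}\]
is not in $I[2]$. Hence $yD_r\ne0$, and so $yM^\lambda\ne0$. A subset of size less than $r$ is disjoint from one of the $r$ pairs, and is therefore annihilated by $y$. Thus $\lambda_2=r$.
\end{proof}

\section{Hecke algebras}\label{sec:Hecke}

Let $\mF$ be any field and $q\in\mF^\times$. Set $[m]=1+q+\cdots+q^{m-1}$. We assume that $[e]=0$ for some $e>1$, and take $e$ minimal.

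\subsection{The upper bound}

\subsubsection{}
The Hecke algebra $H_n$ is generated by $T_1,\ldots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It has the standard basis $\{T_w\mid w\in S_n\}$, and we set $H_\infty=\bigcup_nH_n$. Let $\varepsilon:H_\infty\to\mF$ be the algebra morphism with $T_i\mapsto q$. For an \emph{interval} $B\subset\mZ_{>0}$ we now put $s_B=\sum_{w\in S_B}T_w$. Then $T_ws_B=\varepsilon(T_w)s_B$ for $w\in S_B$, and $\varepsilon(s_n)=[1][2]\cdots[n]$.

We use the isomorphism of $H_n$-bimodules that underlies the Ocneanu trace,
\[H_n\oplus(H_n\otimes_{H_{n-1}}H_n)\;\xrightarrow{\sim}\;H_{n+1},\qquad(a,b\otimes c)\mapsto a+bT_nc,\]
with $H_0=\mF$, see \cite[\S 5]{Jo} or \cite[\S 4.2]{KT}. It shows that \eqref{eq:partial}, with $T_n$ in place of $\tau_n$ and with $a,b\in H_n$, defines a linear map $\partial_n^\delta:H_{n+1}\to H_n$. We define $t_n^\delta$ and $\delta$-stable ideals as before.

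\begin{proposition}\label{prop:Hecke}
The algebra $H_\infty$ has at most $e$ maximal ideals.
\end{proposition}
\begin{proof}
We go through Section~\ref{sec:stable}. Since $t_n^\delta(T_1T_2\cdots T_{n-1})=1$, the proof of Lemma~\ref{lem:unique} applies with $g=T_1T_2\cdots T_{n-1}$.

Conjugation by $T_{i+1}T_{i+2}\cdots T_{i+m}$ fixes $H_i$ pointwise and sends $T_j$ to $T_{j+1}$ for $i<j<i+m$. It thus sends $s_{B_i}$ to $s_{B_{i+1}}$, where $B_i=\{i+1,\ldots,i+m\}$. So symmetrisers of intervals of equal size are conjugate, and the proof of Lemma~\ref{lem:cancel} applies.

As in Theorem~\ref{thm:stable}, but using $\varepsilon(s_e)=0$, a maximal ideal $M$ satisfies $s_m\notin M$ and $s_{m+1}\in M$ for some $m\ge1$. Fix $n\ge1$ and set $B=B_n$ and
\[u\;=\;1+T_{n+1}+T_{n+2}T_{n+1}+\cdots+T_{n+m-1}\cdots T_{n+1},\]
a sum of $m$ terms. Both $u$ and $s_B$ commute with $H_n$. The terms of $1+uT_n$ are the $T_w$ for the shortest representatives $w$ of the left cosets of $S_B$ in $S_{B\cup\{n\}}$. Hence \eqref{eq:cosets} becomes
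\[us_B\;=\;[m]s_B\qquad\mbox{and}\qquad s_B+uT_ns_B\;=\;s_{B\cup\{n\}}\;\in\;M.\]
As before, this gives $uxs_B\equiv-\partial_n^{-[m]}(x)s_B$ modulo $M$ for all $x\in H_{n+1}$, so $M$ is $(-[m])$-stable. Finally, $[m]$ depends only on $m$ modulo $e$.
\end{proof}

\subsection{The second maximal ideal}

Now assume that $\mathrm{char}(\mF)=p>0$ and $e=2$, so $q=-1$. The existence of a second maximal ideal is mentioned without proof in \cite[\S 4.3]{Max}. We derive it from two known facts on Temperley--Lieb algebras.

\subsubsection{}\label{sec:JW}
Let $\cO$ be the localisation of the polynomial ring $\mF[d]$ at the prime ideal $(d)$. Let $\TL_n(\cO)$ be the Temperley--Lieb diagram algebra with loop value $d$ and the usual generators $E_1,\ldots,E_{n-1}$. Its reduction modulo $d$ is denoted by $\TL_n(\mF)$. Define $\Delta_0=0$, $\Delta_1=1$ and $\Delta_{i+1}=d\Delta_i-\Delta_{i-1}$. By induction,
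\begin{equation}\label{eq:Delta}
\Delta_{2j+1}\equiv(-1)^j\quad\mbox{and}\quad\Delta_{2j}\equiv(-1)^{j-1}jd\pmod{d^2}.
\end{equation}
The Jones--Wenzl projector $\JW_n$ is the idempotent, unique if it exists, in which the identity diagram has coefficient $1$ and which satisfies $E_i\JW_n=0$ for all $i<n$. We use the following.
\begin{enumerate}
\item The projector $\JW_n$ exists over $\cO$ if $\prod_{i=1}^l\Delta_{n+1-i}/\Delta_i$ is a unit in $\cO$ for all $1\le l\le n$. See \cite[Theorem~A.2]{EL} or \cite[Theorem~A]{Ha}.
\item Closing all strands of $\JW_n$ gives $\Delta_{n+1}$. This can be computed over $\mF(d)$, where all projectors exist and closing the last strand of $\JW_n$ gives $(\Delta_{n+1}/\Delta_n)\JW_{n-1}$. See \cite[\S 2]{Ha}, where the loop value is written as $-[2]$.
\end{enumerate}

\begin{theorem}
If $\mathrm{char}(\mF)=p>0$ and $q=-1$, then $H_\infty$ has exactly two maximal ideals.
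\end{theorem}
\begin{proof}
In $\TL_\infty(\mF)=\bigcup_n\TL_n(\mF)$, the elements $U_i=(-1)^iE_i$ satisfy $U_i^2=0$ and $U_iU_{i\pm1}U_i=-U_i$. It follows that $T_i\mapsto U_i-1$ defines a surjection $H_\infty\to\TL_\infty(\mF)$. By Proposition~\ref{prop:Hecke}, it suffices to find two maximal ideals in $\TL_\infty(\mF)$. One is spanned by the non-identity diagrams, so we need a proper ideal not contained in that one.

Set $n=2p-1$. By \eqref{eq:Delta}, the ratio $\Delta_{2p-i}/\Delta_i$ is a unit in $\cO$ for $1\le i\le n$, so $\JW_n$ exists over $\cO$ by \ref{sec:JW}(1). Let $\theta_l:\TL_l(\cO)\to\cO$ send a diagram whose closure has $c$ loops to $d^{c-1}$. This is the usual trace divided by $d$, so $\theta_l(ab)=\theta_l(ba)$. By \ref{sec:JW}(2) and \eqref{eq:Delta}, we have $\theta_n(\JW_n)=\Delta_{2p}/d\in d\cO$.

For $l\ge n$ and $a,b\in\TL_l(\cO)$, let $z\in\TL_n(\cO)$ be obtained from $ba$ by closing the last $l-n$ strands. Since $z\,\JW_n\in\cO\,\JW_n$, we find
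\[\theta_l(a\,\JW_n\,b)\;=\;\theta_n(z\,\JW_n)\;\in\;d\cO.\]
On the other hand, $\theta_l(E_1\cdots E_{l-1})=1$. So the reduction of $\JW_n$ generates a proper ideal in each $\TL_l(\mF)$, and hence in $\TL_\infty(\mF)$. This ideal is as required, since the identity diagram has coefficient $1$ in $\JW_n$.
\end{proof}

\end{document}
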